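\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{{\cal O}}
\def\cEnd{{\cal E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{{\bf Integrable systems defined by compatible elliptic Poisson brackets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integrable system defined by a general anticanonical pencil of Feigin--Odesskii brackets $q_{n,k}$, for all coprime $n,k$ with $n>k+1$. This includes general pencils in the nine-dimensional families of Odesskii and Wolf. The Hamiltonians are the coefficients of one determinant, and their flows are linear on Jacobians of curves lying on a rational elliptic surface. The pencil has only Kronecker blocks. For del Pezzo surfaces we compute their sizes by counting points of the lattice $E_8$.
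\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A Poisson pencil is a family of Poisson brackets of the form
\begin{equation}\label{pencil}
\{\cdot,\cdot\}_\lambda=\{\cdot,\cdot\}_0+\lambda\{\cdot,\cdot\}_1,\qquad \lambda\in\PP^1.
\end{equation}
The Casimir functions of its general members commute with each other. This is the main reason for looking for such families. It does not by itself give an integrable system: there may be too few of these functions, and nothing is implied about the geometry of their level sets.

Let $E$ be an elliptic curve and let $n,k$ be coprime, with $n>k+1\ge2$. Feigin and Odesskii \cite{FO} attached to these data a quadratic Poisson bracket $q_{n,k}(E)$ in $n$ variables (see also \cite{Pol2}). Odesskii \cite{Od} included $q_{n,1}(E)$ in a three-dimensional space of compatible brackets, and Odesskii and Wolf \cite{OW} enlarged it to a nine-dimensional one. Hua and Polishchuk \cite{HP} identified this space with the anticanonical system of a Hirzebruch surface. More generally, they showed that an exceptional pair $(\OO_S,V)$ on a surface $S$ gives compatible brackets indexed by $H^0(S,-K_S)$. Polishchuk and Rains \cite{PR} proved that every $q_{n,k}(E)$ arises in this way from a del Pezzo surface. Compatible brackets with $k=1$ were classified in \cite{MP}, and some commuting families for $k=1$ were constructed by a different method in \cite{OR1}.

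Odesskii and Wolf proposed studying the geometry of these families, and Hua and Polishchuk asked whether they lead to integrable systems. We address three questions.
\begin{enumerate}
\item Do the Casimir elements of such a pencil form a complete commuting family?
\item What are their common level sets, and what are the flows on them?
\item What is the Jordan--Kronecker type of the pencil?
\end{enumerate}

For $n=3,4$ and $k=1$ the answers can be seen directly. For $n=3$ the pencil consists of the Jacobian brackets of cubics $P_0+\lambda P_1$. A level set of $P_0,P_1$ is a triple cover of an open part of a plane cubic. For $n=4$ it consists of the Jacobian brackets of pairs of quadrics $R,\ P_0+\lambda P_1$. A level set of $R,P_0,P_1$ is a double cover of an open part of an elliptic quartic.

For general $n,k$ put
\begin{equation}\label{cmg}
c=\gcd(n,k+1),\qquad m=\frac nc,\qquad g=\frac{n-c}{2}.
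\end{equation}

{\bf Theorem.} {\it Let (\ref{pencil}) be one of the following pencils of quadratic brackets on $\C^n$:

(I) the pencil defined by an exceptional pair $(\OO_S,V)$ on a del Pezzo surface, with $V$ of rank $k$ and degree $n$, and by a general pencil of anticanonical curves;

(II) a general pencil in the Odesskii--Wolf family, with $n$ even and $k=1$.

\noindent There are a rational elliptic surface $Y'$ and a map $L(x)$ between two vector bundles of rank $m$ on $Y'$, linear in $x\in\C^n$, with the following properties.

(a) The section $\det L(x)$ has exactly $(n+c)/2$ coefficients. They are algebraically independent forms of degree $m$, and they commute for all brackets of the pencil. Every bracket of the pencil has generic rank $n-c$, so this family is complete.

(b) The map $x\mapsto\coker L(x)$ identifies $\PP^{n-1}$ birationally with a relative Jacobian of a complete linear system of curves of genus $g$ on $Y'$. A general level set of the Hamiltonians is an unramified $m$-fold cover of an open subset of a $g$-dimensional Jacobian. The Hamiltonian flows are linear on this Jacobian.

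(c) At a general point the pencil is a sum of $c$ Kronecker blocks. In case (I) their sizes are given by formula (\ref{sizes}) below.}

\medskip
The Odesskii--Wolf families with odd $n$ belong to case (I). Every bracket $q_{n,k}(E)$ lies in a pencil for which the theorem holds (Remark 1). The general curve in (b) is smooth if $c\ge2$. If $c=1$, it is a tree consisting of a rational curve and $g$ elliptic curves.

The proof combines several known ideas. Spectral curves of bundles on elliptic surfaces are due to Friedman, Morgan and Witten \cite{FMW}, and we use them in the form given by Bridgeland \cite{Br}. Poisson structures and integrable systems on moduli of sheaves go back to Mukai \cite{Mu}, Beauville \cite{Be} and Bottacin \cite{Bo}. Deducing completeness from a codimension two condition is the method of Bolsinov \cite{Bol}. The number and degree of the Casimir elements of a single bracket $q_{n,k}(E)$ go back to Feigin and Odesskii.

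In section \ref{bundles} we realize $\PP^{n-1}$, with its pencil, as a space of vector bundles on a rational elliptic surface. The matrix $L(x)$ is constructed in section \ref{matrix}. Section \ref{cas} proves (a) and the first half of (c), section \ref{tori} proves (b), and section \ref{lattice} computes the sizes of the blocks. The Conclusion lists what remains open. Standard facts are collected in the Appendix.

\section{Pencils of brackets and bundles on an elliptic surface}\label{bundles}

\subsection{Notations}

We work over $\C$. Let $p:Y\to\PP^1$ be a relatively minimal rational elliptic surface with a section. We write $E_\lambda$ for its fibres and $F$ for their class. Then
$$K_Y=-F,\qquad \omega_{Y/\PP^1}=\OO(F),\qquad R^1p_*\OO_Y=\OO(-1).$$
Let $V$ be a vector bundle on $Y$ of rank $k$ and of degree $n$ on the fibres. We assume that for all $i$ and $\lambda$
\begin{equation}\label{V}
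H^i(Y,V^*)=0,\qquad \End(V|_{E_\lambda})=\C,\qquad H^0(E_\lambda,V^*)=0.
\end{equation}
We consider two cases.

{\bf Case I.} All fibres of $p$ are irreducible.

This contains case (I) of the theorem. Let $S$ be a del Pezzo surface of degree $d$. A general anticanonical pencil consists of the curves through $d-1$ general points. The blow-up of these points is a del Pezzo surface of degree one, so all curves of the pencil are irreducible. Blowing up the remaining base point gives $Y$, and we pull $V$ back to $Y$.

The first condition in (\ref{V}) is part of the definition of an exceptional pair. The second follows from $H^1(S,\cEnd\,V\otimes K_S)=\Ext^1(V,V)^*=0$. The third holds because a simple bundle on $E_\lambda$ is stable (see the Appendix).

{\bf Case II.} Here $k=1$ and $n=2m$, so $c=2$. The surface $Y$ is the blow-up of the base points of a general anticanonical pencil on the Hirzebruch surface ${\mathbb F}_2$. The bundle $V$ is the pull-back of $\OO(s+(m-2)f)$, where $f$ is a ruling and $s$ is a section with $s^2=2$.

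Exactly one fibre is reducible. It consists of the $(-2)$-curve of ${\mathbb F}_2$ and another smooth rational curve, meeting transversally at two points. The bidegree of $V$ on this fibre is $(m-2,m+2)$. Since $V$ has degree one on the rulings, $V^*$ has no cohomology, and the rest of (\ref{V}) is clear. By \cite[Section 5.3]{HP}, this is the Odesskii--Wolf family for even $n$. For odd $n$ their family comes from the del Pezzo surface ${\mathbb F}_1$.

{\bf Remark 1.} Case I occurs for all $n,k$, with any prescribed smooth fibre $E$. Blow up five general points of a plane cubic isomorphic to $E$. The result is a quartic del Pezzo surface, which carries an exceptional pair $(\OO,V)$ of rank $k$ and degree $n$ by \cite[Theorem A]{PR}. Blowing up three more general points of $E$ gives a del Pezzo surface of degree one.

\subsection{Construction of the pencil}

By (\ref{V}), $R^1p_*V^*$ is a bundle of rank $n$ on $\PP^1$ without cohomology, so it is $\OO(-1)^n$. Put $X=\Ext^1_Y(V,\OO(F))\cong\C^n$. Then, using relative duality,
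\begin{equation}\label{X}
R^1p_*V^*(F)=X\otimes\OO,\qquad p_*V=X^*\otimes\OO.
\end{equation}
A nonzero $x\in X$ defines an extension
\begin{equation}\label{ext}
0\to\OO(F)\to W_x\to V\to0.
\end{equation}
Its restriction $W_{x,\lambda}$ to $E_\lambda$ is nonsplit for every $\lambda$, and every nonsplit extension on $E_\lambda$ arises in this way. The tangent and cotangent spaces of $\PP(X)$ at $x$ are $T_x=X/\C x$ and $T_x^*=x^\perp$. Let $s_\lambda$ be a section of $\OO(F)$ vanishing on $E_\lambda$, and let $\cEnd_0$ denote traceless endomorphisms.

Part (a) of the next proposition is essentially contained in \cite{HP}. We derive it in a form that also gives (b).

{\bf Proposition 1.} (a) There is a pencil of Poisson bivectors $\pi_\lambda$ on $\PP(X)$ which equals $q_{n,k}(E_\lambda)$ when $E_\lambda$ is smooth. For all $\lambda$ there is an exact sequence
\begin{equation}\label{four}
0\to\End(W_{x,\lambda})/\C\to T_x^*\stackrel{\pi_\lambda}{\longrightarrow}T_x\to H^1(E_\lambda,\cEnd_0\,W_{x,\lambda})\to0,
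\end{equation}
whose last map is the Kodaira--Spencer map.

(b) The bundles $W_x$, $x\in\PP(X)$, are simple and pairwise nonisomorphic. We have $\Ext^2(W_x,W_x)=0$, and the Kodaira--Spencer map $T_x\to\Ext^1(W_x,W_x)$ is an isomorphism. Under this isomorphism and Serre duality, $\pi_\lambda$ is a constant multiple of
\begin{equation}\label{mukai}
s_\lambda:\Ext^1(W_x,W_x\otimes K_Y)\to\Ext^1(W_x,W_x).
\end{equation}

{\bf Proof.} Write $W=W_x$. On each fibre $\Hom(W,\OO)=\Hom(V,W)=0$, by (\ref{V}) and because the extension is nonsplit. By duality $\Ext^1(W,V)=0$ on each fibre. Consider the sequence
$$0\to W^*(F)\to\cEnd\,W\to W^*\otimes V\to0.$$
It represents $Rp_*\cEnd\,W$, compatibly with base change, by a complex of vector bundles
$$\delta:{\cal M}=p_*(W^*\otimes V)\to{\cal N}=R^1p_*W^*(F).$$
From (\ref{X}) and (\ref{ext}) we get exact sequences
\begin{equation}\label{MN}
0\to\OO\to{\cal M}\to T_x^*\otimes\OO(-1)\to0,\qquad
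0\to T_x\otimes\OO\to{\cal N}\to\OO(-1)\to0.
\end{equation}
The subbundle $\OO\subset{\cal M}$ comes from the identity of $W$, so $\delta$ kills it. The map ${\cal N}\to\OO(-1)$ factors through the trace on $R^1p_*\cEnd\,W$, so it kills the image of $\delta$. Thus $\delta$ induces a map
$$\Pi:T_x^*\otimes\OO(-1)\to T_x\otimes\OO,$$
that is, a family $\pi_\lambda=\pi_0+\lambda\pi_1$, depending algebraically on $x$.

For smooth $E_\lambda$ this is the description of $q_{n,k}(E_\lambda)$ in \cite[Lemma 2.1 and Proposition 2.3]{HP}. By continuity all $\pi_\lambda$ are Poisson bivectors. Taking the kernel and cokernel of $\delta$ at $\lambda$ gives (\ref{four}). Its last map is induced by $V^*(F)\to\cEnd\,W$, so it is the Kodaira--Spencer map.

Both sequences (\ref{MN}) split. If ${\cal K}$ denotes the complex $\Pi$ placed in degrees $0,1$, then
$$Rp_*\cEnd\,W\cong\OO\oplus{\cal K}\oplus\OO(-1)[-1].$$
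Hence $\End W=\C$, $\Ext^1(W,W)=T_x$ and $\Ext^2(W,W)=0$. Also
$$\Ext^1(W,W(-F))=H^1(\PP^1,T_x^*\otimes\OO(-2))=T_x^*.$$
This identification is induced by $\cEnd\,W\to V(-F)$, so it is Serre dual to the Kodaira--Spencer map.

To compute (\ref{mukai}), use the standard covering of $\PP^1$, with coordinate $t$. An element $a\in T_x^*$ is represented in ${\mathbb H}^1({\cal K}(-1))$ by the cocycle $a/t$ together with the cochain $(-\pi_1a,\ \pi_0a/t)$. After multiplication by $t-\lambda$, the cocycle becomes the coboundary of $(-a,\ -\lambda a/t)$. Subtracting it leaves the constant section
$$-(t-\lambda)\pi_1a+(\pi_0+t\pi_1)a=\pi_\lambda a.$$

Finally, $\Hom(\OO(F),V)=0$ by (\ref{X}). So any isomorphism $W_x\cong W_{x'}$ preserves (\ref{ext}). As $V$ is simple, $x'$ is then proportional to $x$. $\square$

A bivector on $\PP(X)$ has a unique divergence-free quadratic lift to $X$, and the lift of a Poisson bivector is Poisson \cite[Section 12]{Pol1}. We denote the lift of $\pi_\lambda$ by $\hat\pi_\lambda$. This is the pencil (\ref{pencil}). A nonzero Feigin--Odesskii bracket has only one quadratic Poisson lift \cite[Theorem B]{PR}, so for Hirzebruch surfaces these are the brackets of \cite{OW}.

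\section{The spectral matrix}\label{matrix}

\subsection{General construction}

The integers $(k+1)/c$ and $m$ are coprime. In Case I, let $p':Y'\to\PP^1$ be the moduli space of stable sheaves of rank $(k+1)/c$ and degree $m$ on the fibres of $p$. Let ${\cal U}$ be a universal sheaf on $Y\times_{\PP^1}Y'$.

In Case II, put $a=\lfloor(m-2)/2\rfloor$. Choose a line bundle $M$ on $Y$ of bidegree $(a+1,m-a)$ on the reducible fibre. It exists because a ruling has bidegree $(1,1)$ and an exceptional curve has bidegree $(0,1)$. Take $Y'=Y$ and ${\cal U}=I_\Delta\otimes M$, where $I_\Delta$ is the ideal of the diagonal in $Y\times_{\PP^1}Y$ and $M$ is pulled back from the first factor.

In both cases $Y'\cong Y$ over $\PP^1$, and ${\cal U}$ is the kernel of an equivalence
$$\Phi:D^b(Y)\to D^b(Y')$$
(see the Appendix). We write $U_u$ for the sheaf corresponding to $u\in Y'$ and $E'_\lambda$ for the fibres of $p'$. Their class is again denoted by $F$. For all $u$ we have
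\begin{equation}\label{van}
H^1(U_u)=0,\qquad H^0(V^*\otimes U_u)=0.
\end{equation}
In Case I, and on the irreducible fibres in Case II, this follows from stability and the inequalities $0<n/(k+1)<n/k$. On the reducible fibre, $M$ is globally generated and has no $H^1$, which gives the first equality. The bundle $V^*\otimes M$ has degree at most $1$ on the first component and negative degree on the second. So it has no sections, which gives the second equality.

Since $\chi(U_u)=m$ and $\chi(V^*\otimes U_u)=km-(k+1)m=-m$, the objects
$${\cal A}=\Phi(\OO(-F)),\qquad{\cal B}=\Phi(V^*)[1]$$
are vector bundles of rank $m$. An element $x\in X=\Hom(\OO(-F),V^*[1])$ gives a map
$$L(x)=\Phi(x):{\cal A}\to{\cal B}.$$
It is linear in $x$, and
\begin{equation}\label{cone}
{\rm Cone}\,L(x)=\Phi(W_x^*)[1],\qquad\ker L(x)|_u=\Hom(W_x,U_u).
\end{equation}
Let $\beta$ be the divisor class of $\det{\cal B}\otimes\det{\cal A}^{-1}$, and put
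$$\Theta(x)=\det L(x)\in H^0(Y',\beta).$$
This is a homogeneous polynomial map of degree $m$. We write $\Theta_\lambda(x)$ for the restriction of $\Theta(x)$ to $E'_\lambda$.

The equivalence $\Phi$ preserves the Euler form, and $\chi(W_x,W_x)=2-n$ by Proposition 1. The cone in (\ref{cone}) has rank zero and first Chern class $\beta$. Hence
\begin{equation}\label{square}
\beta^2=n-2.
\end{equation}

\subsection{Restriction to a fibre}

{\bf Proposition 2.} (a) For every $\lambda$ there is $x$ with $\dim\End(W_{x,\lambda})\le c$.

(b) If $c\ge2$, then for every $u\in Y'$ there is $x$ with $\Theta(x)(u)\ne0$.

(c) We have $\beta\cdot F=c$. If $E_\lambda$ is smooth, then $W_{x,\lambda}$ is a sum of $c$ distinct bundles $U_u$ for general $x$, and the map $\Theta_\lambda:X\to H^0(E'_\lambda,\beta)\cong\C^c$ is dominant. The ratios of its components are Casimir functions of $\pi_\lambda$.

{\bf Proof.} {\it Irreducible fibres.} Let ${\rm Bun}_\lambda$ be the stack of bundles on $E_\lambda$ of rank $k+1$ and determinant $\det V$. It is smooth and irreducible. By (\ref{four}), the family $W_{x,\lambda}$ is versal at each $x\ne0$. Therefore an open condition which holds for one bundle in ${\rm Bun}_\lambda$ holds for $W_{x,\lambda}$ with general $x$.

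The group ${\rm Pic}^0(E_\lambda)$ is divisible, so every line bundle of degree $m$ is the determinant of a locally free $U_u$. Hence ${\rm Bun}_\lambda$ contains bundles
\begin{equation}\label{sum}
U_{u_1}\oplus\dots\oplus U_{u_c},\qquad u_i\ne u_j.
\end{equation}
Their endomorphism algebra has dimension $c$. If $c\ge2$, the $u_i$ can be chosen different from a given $u$, and then (\ref{sum}) has no nonzero map to $U_u$. In view of (\ref{cone}), this proves (a) and (b) over $\lambda$.

Suppose that $E_\lambda$ is smooth. The restriction of $\Phi$ to this fibre sends $U_u^*$ to $\OO_u[-1]$. So if $W_{x,\lambda}$ has the form (\ref{sum}), the divisor of $\Theta_\lambda(x)$ is $u_1+\dots+u_c$. In particular $\beta\cdot F=c$. The bundles (\ref{sum}) form an open subset of ${\rm Bun}_\lambda$ and depend on $c-1$ parameters. Since $\Theta_\lambda$ is homogeneous, it is dominant.

By (\ref{cone}), the divisor of $\Theta_\lambda(x)$ is determined by $W_{x,\lambda}$, and the same holds in families. Its derivative therefore vanishes on the kernel of the Kodaira--Spencer map. By (\ref{four}) this kernel is the image of $\pi_\lambda$. This proves (c).

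{\it The reducible fibre.} The line bundles of bidegrees $(a,m-a)$ and $(a+1,m-a-1)$ are all of the form $U_u$. Take a general $U_{u_1}$ of bidegree $(a,m-a)$. By the choice of $a$, the bundle $V\otimes U_{u_1}^{-1}$ has one of these two bidegrees, so it equals some $U_{u_2}$. The points $u_1,u_2$ are distinct and differ from any given $u$.

Both line bundles are globally generated, so $U_{u_1}\oplus U_{u_2}$ has a nowhere vanishing section. The quotient by this section is $V$, and the extension is nonsplit by (\ref{van}). Thus $U_{u_1}\oplus U_{u_2}=W_{x,\lambda}$ for some $x$. There are no nonzero maps between different sheaves $U_u$, because ideal sheaves of points are stable. This gives (a) and (b). $\square$

\section{Casimir elements and Kronecker blocks}\label{cas}

We first consider one bracket. Identities of the form (\ref{jac}) were studied in \cite{OR2}.

{\bf Proposition 3.} Let $E_\lambda$ be smooth and let $C_1,\dots,C_c$ be the components of $\Theta_\lambda$. Then $\hat\pi_\lambda^{\,g+1}=0$, and
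\begin{equation}\label{jac}
\iota_{\hat\pi_\lambda^{\,g}}(dx_1\wedge\dots\wedge dx_n)=\kappa\,dC_1\wedge\dots\wedge dC_c,\qquad\kappa\in\C^*.
\end{equation}
This form vanishes only in codimension at least two. Wherever it is nonzero, $\hat\pi_\lambda$ has corank $c$ and $dC_1,\dots,dC_c$ is a basis of its kernel.

{\bf Proof.} Let $\epsilon$ be the Euler vector field and put $\omega_j=\iota_{\hat\pi_\lambda^{\,j}}(dx_1\wedge\dots\wedge dx_n)$. Since $\hat\pi_\lambda$ is Poisson and divergence-free, $\omega_j$ is closed. It has weight $n$, so
\begin{equation}\label{euler}
d\,\iota_\epsilon\omega_j=n\,\omega_j.
\end{equation}
The form $\iota_\epsilon\omega_j$ corresponds to the polyvector $\pi_\lambda^j$ on $\PP(X)$. By (\ref{four}) and Proposition 2(c), $\pi_\lambda$ has generic rank $2g$. Thus $\iota_\epsilon\omega_{g+1}=0$, and $\hat\pi_\lambda^{\,g+1}=0$ by (\ref{euler}). Outside the origin, $\iota_\epsilon\omega_g$ vanishes exactly on the set
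$$Z=\{x:\ \dim\End(W_{x,\lambda})>c\}.$$
Put $\eta=dC_1\wedge\dots\wedge dC_c$. It is a nonzero closed form of weight $n$. We show that $\iota_\epsilon\eta$ is a constant multiple of $\iota_\epsilon\omega_g$. We use the fact that a hypersurface in $\PP(X)$ invariant under translations by $E_\lambda[n]$ has degree divisible by $n$ (see the Appendix).

{\it Let $c\ge2$.} The set $Z$ is invariant, and the coefficients of $\iota_\epsilon\omega_g$ have degree $n-c+1<n$. So $Z$ has codimension at least two. The form $\iota_\epsilon\eta$ is proportional to $d(C_2/C_1)\wedge\dots\wedge d(C_c/C_1)$. By Proposition 2(c), it spans the top exterior power of $\ker\pi_\lambda$ at a general point, and so does $\iota_\epsilon\omega_g$. Hence $\iota_\epsilon\eta=f\,\iota_\epsilon\omega_g$ for a rational function $f$ of degree zero. This function is regular outside $Z$, so it is constant.

{\it Let $c=1$.} We have $C_1(x)=0$ exactly when $\Hom(W_{x,\lambda},U_u)\ne0$ for all $u\in E'_\lambda$. This condition is invariant under translations. Since $\deg C_1=n$, the polynomial $C_1$ has no multiple factors. A simple bundle is stable and so does not satisfy this condition. Thus $\{C_1=0\}\subset Z$, and $C_1$ divides the polynomial $\iota_\epsilon\omega_g$. Both have degree $n$, so they are proportional.

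In both cases (\ref{jac}) follows from (\ref{euler}). The zero set of $\omega_g$ lies in $Z$ if $c\ge2$. If $c=1$, it is the singular locus of the reduced hypersurface $C_1=0$. So it has codimension at least two. The last assertion follows from (\ref{jac}) and $\hat\pi_\lambda^{\,g+1}=0$. $\square$

We now let $\lambda$ vary. Write
$$p'_*\OO(\beta)=\OO(e_1)\oplus\dots\oplus\OO(e_c).$$
By Proposition 2(c), the restriction map from $H^0(Y',\beta)$ to a smooth fibre is surjective, so all $e_i\ge0$. In this decomposition $\Theta(x)$ is a collection of polynomials in $\lambda$:
\begin{equation}\label{H}
C_i(x,\lambda)=\sum_{j=0}^{e_i}H_{i,j}(x)\lambda^j,\qquad i=1,\dots,c.
\end{equation}

{\bf Proposition 4.} We have $e_1+\dots+e_c=g$. The $g+c$ forms $H_{i,j}$ are algebraically independent and commute for every $\hat\pi_\lambda$. At a general point of $X$ the pencil $\hat\pi_\lambda$ is the sum of Kronecker blocks of sizes $2e_1+1,\dots,2e_c+1$.

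{\bf Proof.} If $c\ge2$, then $|\beta|$ has no base points by Proposition 2(b). By (\ref{square}), $\beta-K_{Y'}=\beta+F$ is nef and big. Kawamata--Viehweg vanishing gives
$$h^0(Y',\beta)=1+\frac{\beta^2+\beta\cdot F}{2}=\frac{n+c}{2}=g+c.$$
If $c=1$, we are in Case I. The effective class $\beta$ has fibre degree one, so $\beta=\sigma+jF$ for a section $\sigma$. By (\ref{square}) we get $j=g$, and again $h^0(Y',\beta)=g+c$. This proves the first assertion.

By Proposition 3 and continuity, every $\hat\pi_\lambda$ has corank at least $c$ everywhere. Consider the closed set of pairs $(x,\lambda)\in X\times\PP^1$ at which the corank exceeds $c$. Its fibre over $\lambda$ has codimension at least two if $E_\lambda$ is smooth. For the finitely many other $\lambda$ the fibre is a proper subset of $X$. Indeed, Proposition 2(a) and (\ref{four}) give a point where already $\pi_\lambda$ has rank at least $n-c$.

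So this set has dimension at most $n-1$, and it does not project onto $X$. At a general point $x$ the corank is therefore $c$ for all $\lambda\in\PP^1$. The pencil at $x$ is then a sum of $c$ Kronecker blocks.

Let $N_x$ be the sum of the kernels of $\hat\pi_\lambda(x)$ over all $\lambda$ with $E_\lambda$ smooth. It has dimension $g+c$ and is isotropic for the whole pencil (see the Appendix). By Proposition 3, it is spanned by the differentials $d_xC_i(x,\lambda)$, and hence by the $dH_{i,j}(x)$. There are exactly $g+c$ of these. So they are linearly independent, and the $H_{i,j}$ commute.

The independence of the $dH_{i,j}(x)$ also shows that the $d_xC_i(x,\lambda)$ embed $\bigoplus\OO(-e_i)$ as a subbundle of $X^*\otimes\OO_{\PP^1}$. This subbundle is the kernel of the pencil, so the blocks have sizes $2e_i+1$. $\square$

{\bf Remark 2.} The Hamiltonians form $c$ Lenard chains:
$$\{H_{i,j},\cdot\}_0+\{H_{i,j-1},\cdot\}_1=0,\qquad H_{i,-1}=H_{i,e_i+1}=0.$$
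Gelfand and Zakharevich \cite{GZ} proved that a pencil with only Kronecker blocks is flat if it has a full set of Casimir functions polynomial in $\lambda$ with independent coefficients. Hence near a general point all brackets of our pencil have constant coefficients in one system of holomorphic coordinates.

\section{Spectral curves and Liouville tori}\label{tori}

If $\Theta(x)\ne0$, let $\Gamma_x\subset Y'$ be its divisor and put $G_x=\coker L(x)$. By (\ref{cone}), $G_x=\Phi(W_x^*)[1]$. It is a simple sheaf of pure dimension one supported on $\Gamma_x$.

Define an open set $B\subset|\beta|$ as follows. For $c\ge2$ it consists of the smooth curves. It is nonempty by Bertini's theorem, and these curves are connected because $\beta$ is nef and big. Their genus is $1+(\beta^2-c)/2=g$. For $c=1$ it consists of the curves $\sigma+E'_{\lambda_1}+\dots+E'_{\lambda_g}$ with distinct smooth fibres. In both cases the Jacobian of a curve in $B$ is an abelian variety of dimension $g$.

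{\bf Proposition 5.} There is a component ${\cal J}\to B$ of the relative Picard scheme, with connected fibres, such that $x\mapsto G_x$ is an open embedding
$$\{x\in\PP(X):\ \Gamma_x\in B\}\hookrightarrow{\cal J}.$$
The source is dense in $\PP(X)$, and all bivectors $\pi_\lambda$ extend regularly to ${\cal J}$.

A general fibre of $\Theta:X\to H^0(Y',\beta)$ is an unramified cover of degree $m$ of an open subset of a fibre of ${\cal J}$. For each $\lambda$, the vector fields $\hat\pi_\lambda(dH_{i,j})$ descend to translation-invariant vector fields on this fibre and span its tangent spaces.

{\bf Proof.} The source is dense because $\Theta$ is dominant by Proposition 4. Let $\Gamma_x\in B$. If $c\ge2$, the curve is smooth, so $G_x$ is a line bundle on it. Its degree is fixed by its Euler characteristic.

Let $c=1$. Then $G_x$ is torsion-free of rank one on each component of $\Gamma_x$. Every node disconnects the curve. If $G_x$ were not locally free at a node, it would be decomposable. So it is again a line bundle, and we claim that its multidegree is fixed.

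Let $d$ be its degree on a component $E'_\lambda$. The restriction of $L(x)$ to $E'_\lambda$ has as cokernel a line bundle of degree $d$, and as kernel a line bundle of degree $d-1$. On a smooth curve a complex is the sum of its cohomology sheaves. So by (\ref{cone}), $W_{x,\lambda}^*$ is the sum of the two corresponding objects.

The rank of $\Phi^{-1}(\cdot)[-1]$ is a linear function of rank and degree, independent of $\lambda$. It takes the value $k+1$ on the structure sheaf of a point. The two summands therefore have ranks $\rho+d(k+1)$ and $-\rho-(d-1)(k+1)$, for a fixed integer $\rho$. Both ranks are positive, and this determines $d$. The Euler characteristic then determines the degree on $\sigma$.

In both cases we obtain a morphism to a smooth irreducible variety ${\cal J}$ with connected fibres over $B$. Its dimension is
$$\dim B+g=(g+c-1)+g=n-1.$$
The morphism is injective, by Proposition 1(b) and because $\Phi$ is an equivalence. Hence it is an open embedding.

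For $G\in{\cal J}$ with support $\Gamma$, we have $\Ext^2(G,G)=H^0(\Gamma,\OO(-F))^*=0$. The tangent space of ${\cal J}$ at $G$ is $\Ext^1(G,G)$. The maps
$$s_\lambda:\Ext^1(G,G\otimes K_{Y'})\to\Ext^1(G,G)$$
form a regular homomorphism from the cotangent bundle of ${\cal J}$ to its tangent bundle. The kernel of $\Phi$ lives on the fibre product, so $\Phi$ commutes with tensoring by $\OO(F)$ and with multiplication by $s_\lambda$. It also commutes with Serre duality. By (\ref{mukai}), this homomorphism extends $\pi_\lambda$ up to a constant factor.

The map $\Theta$ is homogeneous of degree $m$. So the level set $\Theta^{-1}(\theta)$, for $\theta\ne0$, is an unramified $m$-fold cover of the set of $x\in\PP(X)$ with $\Gamma_x={\rm div}\,\theta$. For general $\theta$ this set is open in a fibre $J$ of ${\cal J}$.

Fix $\lambda$ and a nonzero Casimir element $C$ of $\hat\pi_\lambda$ from (\ref{H}). For $H=H_{i,j}$ we have
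$$\hat\pi_\lambda(dH)=C\,\hat\pi_\lambda\bigl(d(H/C)\bigr).$$
On a general level set, $C$ is a nonzero constant. So this field descends to a constant multiple of $\pi_\lambda(d(H/C))$. The latter is tangent to $J$, because the Hamiltonians commute. It is regular along the whole of $J$, because $H/C$ is a function on $B$ regular near ${\rm div}\,\theta$. A regular vector field on an abelian variety is translation-invariant.

Finally, these fields span a space of dimension $\dim N_x-c=g$ at a general point. $\square$

{\bf Remark 3.} The fibres of ${\cal J}$ are irreducible and their tangent spaces are spanned by the Hamiltonian fields. So for each $\lambda$, the field generated by the ratios of the $H_{i,j}$ is a maximal Poisson commutative subfield of the field of rational functions on $\PP^{n-1}$.

{\bf Remark 4.} Consider the line bundles on $Y'$ which have degree zero on the components of the curves in $B$. Tensoring by them gives commuting birational transformations of $\PP^{n-1}$. They preserve all brackets of the pencil and all ratios of the Hamiltonians. For $n=3$ they are the classical translations along a pencil of plane cubics.

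\section{Sizes of the Kronecker blocks}\label{lattice}

In this section we are in Case I. Fix a section $\sigma_0$ of $Y$. The lattice $F^\perp/\Z F$, with the negative of the intersection form, is $E_8$. The map $\sigma\mapsto\sigma-\sigma_0$ is a bijection from the set of sections onto this lattice \cite{Sh}. Let $\gamma\in E_8$ be the class of $c_1(V)-n\sigma_0$.

Write $t_+=\max(t,0)$. For $v\in E_8$ and $j\in\Z$ put
\begin{equation}\label{h}
b_v=\frac{|\gamma-cv|^2+n-2-c^2}{2c},\qquad
h(j)=g+c-cj+\sum_{v\in E_8}\binom{(j-b_v)_+}{2}.
\end{equation}
The sum is finite, and the proof below shows that the $b_v$ are integers.

{\bf Proposition 6.} Let $e$ be the least $j\ge0$ such that $h(j)=1$ or $h(j+1)\le0$. Then $e=\max e_i$, and
\begin{equation}\label{sizes}
\#\{i:e_i\ge j\}=h(j)-h(j+1)\quad(0\le j<e),\qquad\#\{i:e_i=e\}=h(e).
\end{equation}

{\bf Proof.} {\it Step 1: the $b_v$ are the degrees of $\beta$ on the sections of $Y'$.} The radical of the antisymmetrized Euler form on $K_0(Y)$ consists of the classes $z$ of rank zero with $c_1(z)\cdot F=0$. On this radical, $\chi(z,z')=-c_1(z)\cdot c_1(z')$. Its quotient by the kernel of $\chi$ is $F^\perp/\Z F$. The same holds for $Y'$. So $\Phi$ induces an isometry between the two lattices $E_8$.

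For $z$ in the radical, Riemann--Roch gives
$$\chi(W_x^*,z)=(k+1)\chi(z)+c_1(V)\cdot c_1(z),\qquad\chi(G_x,\Phi z)=-\beta\cdot c_1(\Phi z).$$
These two numbers agree up to sign. Let $\sigma_0'$ be a section of $Y'$. Recall that $c$ divides $n$ and $k+1$, and that $E_8$ is unimodular. It follows that the isometry sends $\gamma$ to $\pm(\beta-c\sigma_0')$ modulo $cE_8$.

So the sections $\sigma_v$ of $Y'$ can be indexed by $v\in E_8$ in such a way that
$$-|\gamma-cv|^2=(\beta-c\sigma_v)^2=n-2-2c\,\beta\cdot\sigma_v-c^2.$$
This means that $\beta\cdot\sigma_v=b_v$.

{\it Step 2: $h^0(\beta-jF)=h(j)$ whenever $D=\beta-jF$ is effective.} This is the usual analysis of linear systems on anticanonical surfaces (compare \cite{Ha}). By adjunction, the only curves of negative square on $Y'$ are sections, and they have square $-1$. If two distinct sections meet, their sum is nef.

Put $m_v=(-D\cdot\sigma_v)_+=(j-b_v)_+$. Since $D$ is effective, the sections with $m_v>0$ are pairwise disjoint. The divisor $\sum m_v\sigma_v$ is fixed in $|D|$. So $D'=D-\sum m_v\sigma_v$ is effective, $h^0(D')=h^0(D)$, and $D'\cdot\sigma_v=0$ when $m_v>0$.

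Suppose that $D'\cdot\tau<0$ for a section $\tau$. Then $\tau$ meets some $\sigma_v$ with $m_v>0$, and $D'$ is negative on the nef class $\tau+\sigma_v$. This is impossible, so $D'$ is nef.

If $D'\cdot F>0$, then $D'-K_{Y'}$ is nef and big, so $h^0(D')=\chi(D')$. If $D'\cdot F=0$, then $D'$ is a multiple of $F$. As $D\cdot F=c>0$, some $m_v$ is positive, and $D'\cdot\sigma_v=0$ forces $D'=0$. In both cases
$$h^0(D)=\chi(D')=\chi(D)+\sum_v\binom{m_v}{2}=h(j).$$

{\it Step 3.} Put $e'=\max e_i$. By Step 2,
$$h(j)=h^0(\beta-jF)=\sum_i(e_i-j+1)_+\qquad\mbox{for }j\le e'.$$
This gives (\ref{sizes}) with $e'$ in place of $e$. It also shows that $h(j)\ge2$ and $h(j+1)\ge1$ for $j<e'$, so $e\ge e'$.

Now take $j=e'$ in Step 2. If $D'=0$, then $h(e')=1$. Otherwise $h^0(D'-F)=0$ and $h^2(D'-F)=h^0(-D')=0$, so
$$h(e'+1)=h(e')-c+\sum_vm_v=\chi(D'-F)\le0.$$
Thus $e=e'$. $\square$

Propositions 4, 5 and 6 together prove the theorem.

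{\bf Remark 5.} If $c=1$, there is a single block of size $n$. This covers the Odesskii--Wolf pencils with odd $n$.

For $V=\OO(1,1)$ on a quadric we have $n=4$ and $\gamma$ is a root modulo $2E_8$. Then $h(0)=3$ and $h(1)=1$, so $(e_1,e_2)=(1,0)$. These are the degrees in $\lambda$ of $P_0+\lambda P_1$ and $R$ in the Introduction.

The answer depends on the pencil and not only on $n,k$. For $V=\OO(1,2)$ on a quadric, the shortest vectors in $\gamma+2E_8$ have square $4$. The values of $h$ are $4,2,0$, and the blocks have sizes $3,3$. For $V=\OO(2)$ on $\PP^2$ we have $\gamma\in2E_8$. The values of $h$ are $4,2,1$, and the blocks have sizes $5,1$. Both pencils consist of brackets of type $q_{6,1}$.

\section{Conclusion}

General anticanonical pencils of elliptic brackets are Kronecker pencils, and they define algebraically integrable systems of Beauville--Mukai type on rational elliptic surfaces. The following questions are not settled here.

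\begin{itemize}
\item Apart from Case II, we have not treated pencils with reducible members. Does the theorem hold for every anticanonical pencil with smooth general member? Formula (\ref{sizes}) is proved only for irreducible fibres.
\item Is the polynomial algebra generated by the $H_{i,j}$ itself maximal Poisson commutative? Remark 3 proves only the corresponding statement for rational functions on $\PP^{n-1}$.
\item Extensions of $V$ by several copies of $\OO(F)$ are parametrized by Grassmannians. It would be interesting to extend the theorem to them. The degree argument in Proposition 3 does not carry over directly.
\end{itemize}

\section*{Appendix: Kronecker pencils and bundles on curves of genus one}
\addcontentsline{toc}{section}{Appendix: Kronecker pencils and bundles on curves of genus one}

{\it Kronecker pencils} \cite{Th,GZ}. The Kronecker block of size $2e+1$ is the pencil
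$$\sum_{j=1}^{e}a_j\wedge(b_{j}+\lambda b_{j-1})$$
on a space with basis $a_1,\dots,a_e,b_0,\dots,b_e$. Suppose that a pencil of bivectors on an $n$-dimensional space has corank $c$ for every $\lambda\in\PP^1$. Then it is a sum of $c$ such blocks, of sizes $2e_i+1$, and its kernels form the bundle $\bigoplus\OO(-e_i)$. The sum of the kernels over any infinite set of values of $\lambda$ has dimension $(n+c)/2$. It is isotropic for every member of the pencil.

{\it Bundles on an integral curve $E$ of arithmetic genus one} \cite{At,BK}. A simple vector bundle on $E$ is stable. Stable bundles exist for every coprime rank and degree. The stack of bundles of given rank and determinant is smooth. It is also irreducible: after a sufficiently positive twist, any two such bundles are extensions of one line bundle by one trivial bundle, and these extensions form a vector space.

{\it Heisenberg symmetry.} Let $E$ be smooth and let $V$ be stable of rank $k$ and degree $n$. Then $V=\varphi_*N$ for an isogeny $\varphi$ of degree $k$ and a line bundle $N$ of degree $n$ \cite{Oda}. The theta group of $N$ acts on $H^0(N)=H^0(V)$. It induces the action of $E[n]$ on $\PP\Ext^1(V,\OO)$ by translation of extensions.

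This group contains two elements whose commutator is the scalar $e^{2\pi i/n}$. Each of them multiplies the reduced equation of an invariant hypersurface by a constant, so their commutator fixes this equation. Hence the degree of an invariant hypersurface is divisible by $n$.

{\it Fourier--Mukai transforms} \cite{Br,BM}. Let $Y\to\PP^1$ be a relatively minimal elliptic surface with a section, and let $r>0$ and $d$ be coprime. For a suitable polarization, the stable sheaves of rank $r$ and degree $d$ on the fibres have a fine moduli space $Y'$. It is a relatively minimal elliptic surface. The determinant and the section identify its generic fibre with that of $Y$, so $Y'\cong Y$ over $\PP^1$. A universal sheaf is the kernel of an equivalence of derived categories, in either direction. For $(r,d)=(1,-1)$ and the surface of Case II, the universal sheaf is $I_\Delta$.

\end{document}
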